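\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\FPdim}{FPdim}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\bo}{\boxtimes}
\newcommand{\cA}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
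\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\ZZ}{\mathcal Z}

\begin{document}

\begin{center}
{\Large\bf Galois descent and the module category of an orbifold}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let a finite group $G$ act faithfully on a simple vertex operator algebra $V$, with $V^G$ regular and satisfying the usual positivity condition. Dong, Ng and Ren proved that the $V^G$-submodules of $V$ generate a copy of $\Rep(G)$, that the category of $V^G$-modules is a minimal modular extension of its untwisted part, and that it is a Drinfeld center $\ZZ(\Vect_G^\alpha)$ when $V$ is holomorphic. A short proof of this theorem is given. It rests on the classical proof of Galois descent, which applies to $V$ as an algebra in the category of $V^G$-modules. It uses no twisted modules, Schur--Weyl duality or $G$-crossed categories. The compatibility of these extensions with tensor products of vertex operator algebras reduces to Frobenius reciprocity.
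\end{abstract}

\section{Introduction}

This paper concerns the module category $\CC_{V^G}$ of the fixed points of a simple vertex operator algebra $V$ under a finite automorphism group $G$. The $V^G$-submodules of $V$ generate a subcategory $\EE_{V^G}$, and those of all $V$-modules generate a subcategory $\FF_{V^G}$. The main theorem of Dong, Ng and Ren \cite[Theorems 6.1 and 6.2]{DNR} says that $\EE_{V^G}$ is braided equivalent to $\EE=\Rep(G)$, that $\CC_{V^G}$ is a minimal modular extension of $\FF_{V^G}$, and that $\CC_{V^G}\cong\ZZ(\Vect_G^\alpha)$ for some $\alpha\in H^3(G,S^1)$ if $V$ is holomorphic. The last assertion was conjectured in \cite{DPR}. They also show that the tensor product of vertex operator algebras induces the product of minimal modular extensions, and that lattices realize the pointed centers \cite[Theorems 7.1 and 8.7]{DNR}. We give short proofs of these results under the same hypotheses.

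As in \cite{DNR}, the regularity of $V^G$ is assumed. For regular self-dual $V$ of CFT type it is known when $G$ is solvable \cite{CM}, and the recent preprint \cite{Ri}, together with \cite{Mc2}, gives it for all $G$.

The proof in \cite{DNR} starts from the Schur--Weyl duality of \cite{DLM1}, the fusion rules of \cite{T}, and the classification of irreducible $V^G$-modules inside twisted modules, with their quantum dimensions \cite{DRX}. For the holomorphic case it quotes the classification of minimal modular extensions of $\EE$. A second route is categorical. Kirillov \cite{Ki1} showed that $X\mapsto(V\otimes X)^G$ is an embedding by constructing duals, proving in turn that the tensor structure is injective and surjective, and applying Tannakian reconstruction. McRae \cite{Mc1} obtained the embedding without assuming rigidity. One then shows that the twisted modules form a braided $G$-crossed category whose equivariantization is $\CC_{V^G}$ \cite{Ki2,Mu2,DGNO,Mc2}. The proof of the holomorphic case by Gannon and Riesen \cite{GR} is set in this framework. A third approach, through an action of a fusion ring on $V$, is developed in \cite{DNRX1,DNRX2}.

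Here we treat $V$ as a field with fixed field $V^G$. It is a simple algebra in $\CC_{V^G}$, so Dedekind's lemma holds for its automorphisms. The usual trace argument then gives descent: if $G$ acts semilinearly on a module $M$ over this algebra, then
\[
V\bo M^G\cong M .
\]
Taking $M=V\otimes X$ gives the embedding of $\Rep(G)$. Taking for $M$ the sum of the conjugates of a $V$-module shows that $\FF_{V^G}$ is the centralizer of $\EE_{V^G}$. In the holomorphic case, the isomorphism $V\bo V\cong V^{\oplus|G|}$ forces every simple module over the algebra $V$ to be invertible, and this produces $\Vect_G^\alpha$. The results quoted along the way are general facts on fusion categories and conformal extensions. None of them is a result of orbifold theory.

The descent argument is the classical one of Dedekind and Speiser, in the form given for rings by Chase, Harrison and Rosenberg \cite{CHR}, written without elements. Galois algebras in braided categories and their relation to $\Rep(G)$ are studied in \cite{BD,Gr}, and the linear independence of the automorphisms of a condensable algebra is proved in \cite{DNRX2}. That a modular category with a Lagrangian subcategory $\Rep(G)$ is a center $\ZZ(\Vect_G^\alpha)$ is due to Drinfeld, Gelaki, Nikshych and Ostrik \cite[\S4.4.10]{DGNO}; we prove it directly in the case at hand. What this paper adds is the observation that descent needs only the simplicity of $V$, and that it can replace the structure theory above.

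Sections 2 and 3 list what we quote about fusion categories and vertex operator algebras. Descent is proved in Section 4 and the main theorem in Section 5. Section 6 proves the product formula and, as in \cite{DNR}, combines it with the torsor theorem of Lan, Kong and Wen \cite{LKW}. Section 7 treats lattices, and explains by an example in which sense the resulting group action is free.

\section{Fusion categories and algebras}

Categories and functors are $\C$-linear, and associativity and unit constraints are suppressed. We write $\bo$ for the tensor product of a fusion category and $c$ for a braiding. The symbol $\otimes$ is kept for vector spaces and the Deligne product. Thus for a finite dimensional vector space $X$, the object $M\otimes X$ is a sum of $\dim X$ copies of $M$. If a finite group $G$ acts on $M$, then $M^G$ is the image of the idempotent $|G|^{-1}\sum_g g$. Every linear functor, in particular $-\bo N$, commutes with these two operations.

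An \emph{embedding} is a fully faithful braided tensor functor. A \emph{braided $\EE$-category} is a braided fusion category with an embedding of $\EE=\Rep(G)$. The centralizer $C_\CC(\BB)$ consists of the $Z\in\CC$ with $c_{Z,M}c_{M,Z}=\id$ for all $M\in\BB$; it is a fusion subcategory. Let $\FF$ be a braided fusion category with $C_\FF(\FF)=\EE$. A \emph{minimal modular extension} of $\FF$ is a modular category $\CC$ with an embedding $j$ of $\FF$ onto $C_\CC(j(\EE))$. An equivalence of such pairs, or of braided $\EE$-categories, must respect the embeddings up to an isomorphism of tensor functors.

Modules over an algebra $(A,\mu,\eta)$ in $\CC$ are left modules $(M,\mu_M)$, and they form a category $\CC_A$. The algebra is \emph{connected} if $\Hom(\one,A)=\C\eta$, and \emph{separable} if $\mu$ splits as a bimodule map. For commutative $A$, a module is \emph{local} if $\mu_Mc_{M,A}c_{A,M}=\mu_M$, and $\CC_A^0$ is the braided category of local modules. We use four standard facts.

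\begin{enumerate}
\item[(F1)] If $\BB$ is a fusion subcategory of a modular category $\CC$, then $C_\CC(C_\CC(\BB))=\BB$ and $\FPdim(\BB)\FPdim(C_\CC(\BB))=\FPdim(\CC)$ \cite{Mu1}, \cite[Theorems 3.10 and 3.14]{DGNO}.
\item[(F2)] If $A$ is a connected separable commutative algebra in a braided fusion category $\CC$, then $\CC_A$ is a fusion category of Frobenius--Perron dimension $\FPdim(\CC)/\FPdim(A)$. The free module functor $A\bo-$ lifts to a braided tensor functor $\CC\to\ZZ(\CC_A)$ \cite[\S\S3.3--3.4]{DMNO}.
\item[(F3)] A braided tensor functor from a modular category to a braided fusion category is fully faithful \cite[Corollary 3.26]{DMNO}.
\item[(F4)] For a fusion category $\cA$ we have $\FPdim(\ZZ(\cA))=\FPdim(\cA)^2$. If $I$ is right adjoint to the forgetful functor $\ZZ(\cA)\to\cA$, then the object underlying $I(\one)$ is $\bigoplus_M M\bo M^*$, the sum being over the simple objects of $\cA$ \cite[Theorem 7.16.6 and Proposition 9.2.2]{EGNO}.
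\end{enumerate}

A fusion category whose simple objects are invertible is $\Vect_H^\alpha$, where $H$ is the group of simple objects and $\alpha\in H^3(H,S^1)$ is the class of the associator. A half-braiding on an object of degree $1$ is the same as an action of $H$ on the underlying space. This defines the \emph{canonical embedding} $\iota_\alpha:\Rep(H)\to\ZZ(\Vect_H^\alpha)$, whose image consists of the objects of degree $1$.

Suppose that a finite group $K$ acts by automorphisms on an algebra $A$ in a fusion category $\CC$. Define
\[
F^{A,K}:\Rep(K)\to\CC,\qquad F^{A,K}(X)=(A\otimes X)^K .
\]
The map $\mu\otimes\id:(A\otimes X)\bo(A\otimes X')\to A\otimes X\otimes X'$ restricts to
\[
J_{X,X'}:F^{A,K}(X)\bo F^{A,K}(X')\to F^{A,K}(X\otimes X').
\]
Since $\mu$ is associative with unit $\eta$, the triple $(F^{A,K},J,\eta)$ is a \emph{lax} tensor functor: it satisfies the axioms of a tensor functor, except that $J$ and $\eta:\one\to A^K$ need not be invertible. If $\CC$ is braided and $A$ is commutative, then $J$ respects the braidings, because $c_{A\otimes X,A\otimes X'}$ is $c_{A,A}$ tensored with the flip. For a tensor functor $\Phi$ we have $\Phi\circ F^{A,K}\cong F^{\Phi(A),K}$.

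For a subgroup $H\le K$, let $\Coind_H^K(X)$ be the space of functions $f:K\to X$ with $f(hk)=hf(k)$ for $h\in H$, on which $K$ acts by right translation. This is the right adjoint of restriction, and pointwise multiplication makes it a lax tensor functor.

\begin{lem}\label{frob}
There is an isomorphism of lax tensor functors $F^{A,K}\circ\Coind_H^K\cong F^{A,H}$. In particular, $F^{A,K}(\Fun(H\backslash K))\cong A^H$ as algebras.
\end{lem}

\begin{proof}
Evaluation at $1\in K$ is $H$-equivariant and preserves products and units. So it induces a morphism of lax tensor functors $(A\otimes\Coind_H^KX)^K\to(A\otimes X)^H$. After applying $\Hom(Z,-)$ for any $Z\in\CC$, this becomes the Frobenius reciprocity isomorphism for the $K$-module $\Hom(Z,A)$. The last statement is the case $X=\C$.
\end{proof}

\section{Vertex operator algebras as commutative algebras}

A vertex operator algebra is \emph{regular} if each of its weak modules is a direct sum of irreducible ordinary modules. For algebras of CFT type this means rational and $C_2$-cofinite \cite{Li,ABD}. We write $\CC_S$ for the category of ordinary $S$-modules. Let $S$ and $S'$ be regular, self-dual and of CFT type. We use three facts.

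\begin{enumerate}
\item[(S1)] $\CC_S$ is a modular category \cite{Hu}. Morphisms $M\bo N\to Q$ correspond to intertwining operators of type $\binom{Q}{M\,N}$.
\item[(S2)] A vertex operator algebra $B\supset S$ with the same conformal vector is a commutative algebra in $\CC_S$, with multiplication given by its vertex operator. Moreover $\CC_B=(\CC_S)^0_B$ as braided tensor categories. The morphism $M\bo_BN\to Q$ given by a $B$-intertwining operator is induced by the morphism $M\bo N\to Q$ given by the same operator over $S$ \cite{HKL}, \cite[Chapter 3]{CKM1}.
\item[(S3)] Tensor products of modules and of intertwining operators give a braided equivalence $\CC_S\otimes\CC_{S'}\cong\CC_{S\otimes S'}$ \cite[\S5]{CKM2}.
\end{enumerate}

Our hypotheses on $V$ and $G$ are those of \cite{DNR}.
\begin{enumerate}
\item[(V1)] $V$ is simple and of CFT type.
\item[(V2)] The finite group $G$ acts faithfully on $V$, and $V^G$ is regular.
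\item[(V3)] Every irreducible $V^G$-module other than $V^G$ has positive conformal weight.
\end{enumerate}
By (V3), $V^G$ is self-dual, so (S1) and (S2) apply to $S=V^G$. Condition (V3) also makes the categorical dimensions in $\CC_{V^G}$ positive \cite{DLN}, so the braided equivalences below automatically preserve twists.

Thus $V$ is a commutative algebra in $\CC_{V^G}$, on which $G$ acts faithfully by algebra automorphisms with fixed object $\one$. A submodule of this algebra is stable under all vertex operators of $V$. Hence $V$ is simple as a left module over itself. The functor
\[
F^{V,G}:\EE\to\CC_{V^G},\qquad X\mapsto(V\otimes X)^G=\Hom_G(X^*,V),
\]
with $J$ given by the vertex operator of $V$, is the one considered in \cite{DNR}.

\section{Galois descent}

In this section $A$ is an algebra in a fusion category $\CC$, and $G$ is a finite group of algebra automorphisms of $A$. We assume that
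\begin{enumerate}
\item[(A1)] $A$ is simple as a left $A$-module;
\item[(A2)] $\eta:\one\to A^G$ is an isomorphism.
\end{enumerate}
By (A1) and Schur's lemma, $\Hom(\one,A)=\End_A(A)=\C$, so $A$ is connected.

\begin{lem}[Dedekind's lemma]\label{dedekind}
The morphism $\gamma:A\bo A\to\bigoplus_{g\in G}A$ with components $\gamma_g=\mu(\id\bo g)$ is surjective.
\end{lem}

\begin{proof}
Let $A_g$ be the bimodule $A$ with left action $\mu$ and right action $\gamma_g$. It is simple by (A1). An isomorphism $A_g\to A_h$ is a nonzero scalar, so it forces $\gamma_g=\gamma_h$, and composing with $\eta\bo\id$ gives $g=h$. Hence every sub-bimodule of $\bigoplus_gA_g$ is the sum of some of the $A_g$. Now $\gamma$ is a bimodule map to $\bigoplus_gA_g$, and none of its components is zero.
\end{proof}

An \emph{equivariant module} is an $A$-module $M$ with an action of $G$ on the underlying object such that $g\mu_M=\mu_M(g\bo g)$ for all $g\in G$.

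\begin{prop}[Descent]\label{descent}
For every equivariant module $M$, the restriction $\epsilon_M:A\bo M^G\to M$ of $\mu_M$ is an isomorphism of equivariant modules. Here $A$ and $G$ act on $A\bo M^G$ through the first factor.
\end{prop}

\begin{proof}
The map $\epsilon_M$ commutes with $A$ and $G$ by definition. Put $t=\sum_gg:M\to M^G$. As morphisms $A\bo A\bo M\to M$,
\[
\epsilon_M(\id\bo t\mu_M)=\sum_g\mu_M(\id\bo\mu_M)(\id\bo g\bo g)=\sum_g\mu_M(\gamma_g\bo g).
\]
The right side is the surjection $\gamma\bo\id_M$, followed by the surjection $\bigoplus_gA\bo M\to M$ with components $\mu_M(\id\bo g)$. So $\epsilon_M$ is surjective for every $M$.

By (A2), $\epsilon_M$ induces the identity of $M^G$ on invariants. Its kernel $N$ is therefore an equivariant module with $N^G=0$. Since $\epsilon_N$ is surjective, $N=0$.
\end{proof}

\begin{coro}\label{two}
\begin{enumerate}
\item[\rm(1)] For $X\in\Rep(G)$, multiplication gives an isomorphism of equivariant modules $A\bo F^{A,G}(X)\to A\otimes X$.
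\item[\rm(2)] For an $A$-module $N$, the morphism $\delta_N:A\bo N\to\bigoplus_{g\in G}N$ with components $\mu_N(g^{-1}\bo\id)$ is invertible.
\end{enumerate}
\end{coro}

\begin{proof}
(1) Take $M=A\otimes X$ with the diagonal action of $G$.

(2) Take $M=\bigoplus_gN_g$, where $N_g$ is $N$ with the action $\mu_N(g^{-1}\bo\id)$, and $h\in G$ maps $N_g$ to $N_{hg}$ by the identity. Then $M$ is equivariant, $M^G$ is the diagonal copy of $N$, and $\epsilon_M=\delta_N$.
\end{proof}

\section{The categories $\EE_{V^G}$ and $\FF_{V^G}$}

Assume (V1)--(V3). Let $\EE_{V^G}$ and $\FF_{V^G}$ be the full subcategories of $\CC_{V^G}$ formed by the finite direct sums of $V^G$-submodules of $V$ and of $V$-modules, respectively. In the proofs we write $\CC=\CC_{V^G}$ and $F=F^{V,G}$, and $A$ is $V$ regarded as an algebra in $\CC$. We saw in Section 3 that $A$ satisfies (A1) and (A2).

\begin{thm}\label{repG}
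The functor $F^{V,G}$ is a braided tensor equivalence from $\Rep(G)$ onto $\EE_{V^G}$. For each subgroup $H\le G$ it takes the algebra $\Fun(H\backslash G)$ to $V^H$.
\end{thm}

\begin{proof}
Tensor the isomorphism $A\bo F(X')\to A\otimes X'$ of Corollary \ref{two}(1) with $X$ and take invariants. The result is $J_{X,X'}$, which is therefore invertible. So $F$ is a braided tensor functor. Since $A$ is connected,
\[
\Hom(\one,F(X))=(\C\eta\otimes X)^G=\Hom_G(\C,X).
\]
Tensor functors preserve duals, so $F$ is fully faithful. The statement about $V^H$ is Lemma \ref{frob}. In particular $F$ takes the regular representation $\Fun(G)$ to $V$, and hence its image is $\EE_{V^G}$.
\end{proof}

It follows that $A$, like $\Fun(G)$, is separable and has dimension $|G|$. Below, a bar denotes reversal of the braiding.

\begin{thm}\label{main}
Assume {\rm(V1)--(V3)}.
\begin{enumerate}
\item[\rm(1)] $\FF_{V^G}$ is the centralizer of $\EE_{V^G}$ in $\CC_{V^G}$. In particular it is a braided fusion category.
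\item[\rm(2)] The centralizer of $\FF_{V^G}$, in itself or in $\CC_{V^G}$, is $\EE_{V^G}$. The category $\CC_{V^G}$ is a minimal modular extension of $\FF_{V^G}$.
\item[\rm(3)] $\FPdim(\CC_{V^G})=|G|\FPdim(\FF_{V^G})=|G|^2\FPdim(\CC_V)$.
\item[\rm(4)] If $V$ is holomorphic, then $(\CC_{V^G},F^{V,G})$ is a minimal modular extension of $\EE$, equivalent to $(\ZZ(\Vect_G^\alpha),\iota_\alpha)$ for some $\alpha\in H^3(G,S^1)$.
\item[\rm(5)] $\overline{\CC_{V^G}}$ is a minimal modular extension of $\overline{\FF_{V^G}}$. In the situation of {\rm(4)} it is braided equivalent to $\ZZ(\Vect_G^{\alpha^{-1}})$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Put $m_Z=c_{Z,A}c_{A,Z}$. An object $Z$ centralizes $\EE_{V^G}$ exactly when $m_Z=\id$, and by (S2) the $V$-modules are the local $A$-modules.

If $N$ is local, then naturality of the braiding gives
\[
\mu_N(g^{-1}\bo\id)m_N=\mu_Nm_N(g^{-1}\bo\id)=\mu_N(g^{-1}\bo\id)\qquad(g\in G).
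\]
This says $\delta_Nm_N=\delta_N$, so $m_N=\id$ by Corollary \ref{two}(2). Hence $\FF_{V^G}$ centralizes $\EE_{V^G}$. Conversely, let $Z$ centralize $\EE_{V^G}$. So does $A$, and hence so does $A\bo Z$. The free module $A\bo Z$ is then local, and it contains $Z$.

(2) By (1) and (F1), $C_\CC(\FF_{V^G})=\EE_{V^G}$, and this is contained in $\FF_{V^G}$. Minimality is (1).

(3) The first equality is (F1). By (1), an $A$-module is local if and only if it lies in $\FF_{V^G}$. So $\CC_V=(\FF_{V^G})_A$, and the second equality is (F2).

(4) Now $\FF_{V^G}=\EE_{V^G}$, so $\CC$ is a minimal modular extension of $\EE$ of dimension $|G|^2$. By (F2), $\CC_A$ has dimension $|G|$. The functor $\CC\to\ZZ(\CC_A)$ is fully faithful by (F3), and is an equivalence because the dimensions agree. Under this equivalence the forgetful functor is $A\bo-$. Its right adjoint sends a module to the underlying object, so $I(\one)=A$. By (F4), and by Corollary \ref{two}(1) with $X=\Fun(G)$,
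\begin{equation}\label{pointed}
\bigoplus_MM\bo_AM^*\;\cong\;A\bo A\;\cong\;A^{\oplus|G|}\qquad\text{in }\CC_A,
\end{equation}
where $M$ runs over the simple $A$-modules. The unit object $A$ occurs exactly once in each $M\bo_AM^*$. Hence there are $|G|$ simple modules and all are invertible. Thus $\CC_A\cong\Vect_H^\alpha$ and $\CC\cong\ZZ(\Vect_H^\alpha)$ for a group $H$ of order $|G|$.

It remains to identify $H$ and the embedding. By \eqref{pointed}, the object $A$ of $\ZZ(\Vect_H^\alpha)$ has degree $1$. So $A=\iota_\alpha(R)$ for an ordinary commutative algebra $R$ with commuting actions of $H$ and $G$. As $R$ is separable, $R^H=\C$ and $\dim R=|H|$, we have $R=\Fun(H)$, with $H$ acting by right translation. The automorphisms of $R$ that commute with $H$ are the left translations. The faithful action of $G$ therefore gives an injection $G\to H$, which is an isomorphism and which we use to identify the two groups. Then $(R\otimes X)^G=\Coind_G^G(X)$, and evaluation at $1$ identifies this tensor functor with the identity of $\Rep(G)$. Hence $F\cong\iota_\alpha\circ F^{R,G}\cong\iota_\alpha$.

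(5) Reversing the braiding changes neither centralizers nor $\EE$. For a fusion category $\cA$, inverting half-braidings identifies $\overline{\ZZ(\cA)}$ with the center of $\cA$ with the opposite tensor product. By duality, the latter fusion category is equivalent to $\cA$ with its arrows reversed. For $\cA=\Vect_G^\alpha$ this is $\Vect_G^{\alpha^{-1}}$.
\end{proof}

\begin{rem}
The two proofs use (V3) only through the self-duality of $V^G$. As statements about braided categories, Theorems \ref{repG} and \ref{main} hold under this weaker assumption.
\end{rem}

\section{Tensor products and the group $\MM_v(\EE)$}

We first recall the product of braided $\EE$-categories $(\CC,\iota)$ and $(\DD,\iota')$. Put $K=G\times G$, with $G$ embedded diagonally. Then $\EE\otimes\EE=\Rep(K)$, and the tensor product $\EE\otimes\EE\to\EE$ is restriction to $G$, with right adjoint $\Coind_G^K$. Consider the lax tensor functor
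\[
\Lambda=(\iota\otimes\iota')\circ\Coind_G^K:\EE\to\CC\otimes\DD .
\]
Its structure maps make $L=\Lambda(\C)$ a commutative algebra and each $\Lambda(X)$ a local $L$-module, and they descend to $\bo_L$. The algebra $L$ is connected and separable, being the image of $\Fun(G\backslash K)$. By definition \cite{LKW}, \cite[\S7]{DNR},
\[
(\CC,\iota)\otimes_\EE(\DD,\iota')=\big((\CC\otimes\DD)^0_L,\Lambda\big).
\]

\begin{thm}\label{product}
Let $V$ and $W$ satisfy {\rm(V1)--(V3)} for the same group $G$, and let $G$ act diagonally on $V\otimes W$.
\begin{enumerate}
\item[\rm(1)] $V\otimes W$ satisfies {\rm(V1)--(V3)}.
\item[\rm(2)] There is an equivalence of braided $\EE$-categories
\[
(\CC_{V^G},F^{V,G})\otimes_\EE(\CC_{W^G},F^{W,G})\cong(\CC_{(V\otimes W)^G},F^{V\otimes W,G}).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Put $S=V^G\otimes W^G$ and $B=(V\otimes W)^G$. Then $S$ is regular \cite{DLM2}, and $\CC_S=\CC_{V^G}\otimes\CC_{W^G}$ by (S3). Let $P$ be $V\otimes W$, regarded as an algebra in $\CC_S$ with an action of $K$. We have $(V\otimes X)^G\otimes(W\otimes X')^G=(P\otimes X\otimes X')^K$, and the vertex operator of $P$ is the tensor product of those of $V$ and $W$. So $F^{V,G}\otimes F^{W,G}=F^{P,K}$ as tensor functors, and Lemma \ref{frob} gives
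\begin{equation}\label{lax}
\Lambda\cong F^{P,G}\quad\text{as lax tensor functors }\EE\to\CC_S .
\end{equation}
In particular $L\cong B$ as algebras.

(1) Condition (V1) and faithfulness pass to tensor products. Since $B\cong L$, the ordinary $B$-modules are semisimple by (S2) and (F2), and $B$ is irreducible. Let $M$ be a weak $B$-module. It is a sum of irreducible ordinary $S$-submodules $N$. For each of them, the vectors $b_nx$ with $b\in B$, $x\in N$ span a weak $B$-submodule $BN$. If $Q$ is an irreducible $S$-module, then $f\mapsto f\circ Y_M$ embeds $\Hom_S(BN,Q)$ in the finite dimensional space $\Hom_S(B\bo N,Q)$. So $BN$ has finite length over $S$ and is an ordinary $B$-module. Hence $B$ is regular.

Every irreducible $S$-module other than $S$ has positive conformal weight. So an irreducible $B$-module $M$ either has positive conformal weight or contains $S$. In the second case $\Hom_B(B,M)=\Hom_S(S,M)\ne0$ and $M\cong B$. This is (V3).

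(2) By \eqref{lax}, the left side is $(\CC_S)_B^0$ with the functor $X\mapsto(P\otimes X)^G$, where both the action of $B$ and the tensor structure are given by the vertex operator of $V\otimes W$. By (S2) this is the right side.
\end{proof}

Let $\FF$ be a pseudounitary braided fusion category with $C_\FF(\FF)=\EE$, and let $\MM(\FF)$ be the set of equivalence classes of its minimal modular extensions. The group structure on $\MM(\EE)$ and its action on $\MM(\FF)$ are supplied by the following theorem.

\begin{thm}[{\cite[Theorems 1.1 and 4.22]{LKW}}]\label{lkw}
The set $\MM(\EE)$ is a group under $\otimes_\EE$, isomorphic to $H^3(G,S^1)$. If $(\CC,\iota)\in\MM(\EE)$ and $(\DD,j)\in\MM(\FF)$, then $Z\mapsto L\bo(\one\otimes j(Z))$ extends $\Lambda$ to $\FF$ and makes $\CC\otimes_\EE\DD$ a minimal modular extension of $\FF$. This action of $\MM(\EE)$ on $\MM(\FF)$ is free and transitive whenever $\MM(\FF)$ is nonempty.
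\end{thm}

The theorem is stated in \cite{LKW} for unitary categories. We use it for pseudounitary ones, as \cite{DNR} does; the arguments apply without change, as noted in \cite[\S3]{JF}.

Let $\MM_v(\FF)\subset\MM(\FF)$ consist of the classes of the pairs $(\CC_{W^G},j)$, where $W$ satisfies (V1)--(V3) and $j:\FF\to\FF_{W^G}$ is a braided equivalence extending $F^{W,G}$. By Theorem \ref{main}, every $W$ occurs for some $\FF$, and $\MM_v(\EE)$ consists of the classes of holomorphic orbifolds.

\begin{coro}\label{group}
Suppose that some holomorphic vertex operator algebra satisfies {\rm(V1)--(V3)} for $G$.
\begin{enumerate}
\item[\rm(1)] $\MM_v(\EE)$ is a subgroup of $\MM(\EE)\cong H^3(G,S^1)$, with product $[\CC_{V^G}][\CC_{W^G}]=[\CC_{(V\otimes W)^G}]$.
\item[\rm(2)] For every $\FF$, the same formula gives a free action of $\MM_v(\EE)$ on $\MM_v(\FF)$, with at most $[\MM(\EE):\MM_v(\EE)]$ orbits.
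\end{enumerate}
\end{coro}

\begin{proof}
(1) By Theorem \ref{product}, $\MM_v(\EE)$ is a nonempty subset of a finite group closed under multiplication.

(2) By Theorems \ref{product} and \ref{lkw}, the class $[\CC_{V^G}]\in\MM_v(\EE)$ sends $(\CC_{W^G},j)$ to a minimal modular extension $(\CC_{(V\otimes W)^G},j')$, where $j'$ extends $F^{V\otimes W,G}$. The image of $j'$ is $\FF_{(V\otimes W)^G}$ by Theorem \ref{main}(1). So $\MM_v(\FF)$ is an $\MM_v(\EE)$-stable subset of $\MM(\FF)$. Freeness and the bound follow from Theorem \ref{lkw}.
\end{proof}

\begin{rem}
The supposition in Corollary \ref{group} is implicit in \cite{DNR}, where permutation orbifolds are taken to satisfy (V1)--(V3). For $G$ permuting the factors of $V_{E_8}^{\otimes|G|}$, condition (V2) follows from \cite{CM} if $G$ is solvable and from \cite{Ri,Mc2} in general. Condition (V3) then follows from \cite{DRX,BDM}.
\end{rem}

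\section{Lattices and pointed extensions}

For completeness we include the realization of pointed centers. The argument is that of \cite[Theorem 8.7]{DNR}, condensed. By \cite[Theorem 3.3]{JS}, pointed braided fusion categories correspond to finite abelian groups with a quadratic form, and isomorphism classes of braided tensor functors correspond to homomorphisms preserving the forms.

\begin{thm}\label{lattice}
Let $(\CC,\iota)$ be a braided $\EE$-category with $\CC$ pointed and modular. Then $(\CC,\iota)\cong(\CC_{V_E^G},F^{V_E,G})$ for a faithful action of $G$ on the vertex operator algebra of a positive definite even lattice $E$. If $\CC=\ZZ(\Vect_G^\alpha)$, then $E$ is unimodular.
\end{thm}

\begin{proof}
The group $G$ is abelian, and $(\CC,\iota)$ corresponds to a nondegenerate form $(\Gamma,q)$ with an injection $\kappa:\widehat G\to\Gamma$ such that $q\circ\kappa=1$. By \cite[Corollary 1.10.2]{Ni}, there is a positive definite even lattice $N$ with $\Gamma=N^\circ/N$ and $q(x+N)=e^{\pi i(x,x)}$. The algebra $V_N$ is regular \cite{DLM2}, and $\CC_{V_N}$ is pointed with this quadratic form \cite{DL}.

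Define $E$ by $E/N=\kappa(\widehat G)$. It is an even lattice of determinant $|\Gamma|/|G|^2$, which is $1$ if $\CC=\ZZ(\Vect_G^\alpha)$. The algebra $V_E=\bigoplus_\chi V_{\kappa(\chi)}$ is graded by $\widehat G$. Let $g\in G$ act on $V_{\kappa(\chi)}$ by $\chi(g)^{-1}$. Then $V_E^G=V_N$ and $F^{V_E,G}(\chi)=V_{\kappa(\chi)}$. So both pairs correspond to $(\Gamma,q,\kappa)$.
\end{proof}

The notation $[\CC_{W^G}]$ of \cite[\S7]{DNR} records only the embedding of $\EE$, while the abstract of that paper and its proof of freeness concern extensions of $\FF$. Corollary \ref{group} follows the second reading. The next example, of a kind familiar from symmetry-enriched phases \cite{BBCW}, shows that the action need not be free under the first.

\begin{ex}
Let $G=\Z_2$, so that $\kappa$ is given by one marked element. Take $\Gamma=\Z_4^2$ with $q(a,b)=i^{ab}$ and marked element $(2,0)$. Take $\Gamma'=\Z_2^2$ with $q'(s,t)=i^{s^2}(-1)^{st}$ and marked element $(0,1)$; this is the nontrivial element of $\MM(\EE)$. Both come from lattice orbifolds by Theorem \ref{lattice}.

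Their product is $D^\perp/D$, where $D\subset\Gamma\times\Gamma'$ is generated by $(2,0,0,1)$. The elements $(a,b,b,0)$ form a complement to $D$ in $D^\perp$. So the product is $\Z_4^2$ with the form $i^{ab+b^2}=q(a+b,b)$ and marked element $(2,0)$. The map $(a,b)\mapsto(a+b,b)$ identifies it with $(\Gamma,q)$ as a braided $\EE$-category. This map moves the object $(0,2)$ of $\FF$, so it is not an equivalence of extensions of $\FF$.
\end{ex}

\end{document}
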